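\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\nc}[1]{\langle\!\langle #1 \rangle\!\rangle}

\title[The $\mu=0$ hypothesis and Leopoldt's conjecture]{On the $\mu=0$ hypothesis for totally real fields\\ and Leopoldt's conjecture}
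\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We prove that the cyclotomic $\mu$-invariant of a totally real field vanishes if and only if the Galois group of its maximal $S$-ramified $p$-extension has a presentation whose relations involve only finitely many conjugates of the generators. In particular, it vanishes if this group is the pro-$p$ completion of a finitely presented group. We then construct pro-$p$ groups, equipped with abstract tame primes, which satisfy the conjectures of Leopoldt and Schneider in every layer and yet have positive $\mu$-invariant. Iwasawa's conjecture itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $K$ be a totally real number field and let $S$ be a finite set of places of $K$ containing the $p$-adic and archimedean ones. Write $G_S$ for the Galois group over $K$ of the maximal pro-$p$-extension unramified outside $S$. This extension contains the cyclotomic $\Z_p$-extension $K_\infty$, and the abelianisation $X_S$ of the subgroup fixing $K_\infty$ is a torsion module over the Iwasawa algebra. The \emph{$\mu=0$ hypothesis} asserts that $X_S$ is finitely generated over $\Z_p$. According to a conjecture of Iwasawa it always holds. Ferrero and Washington \cite{FW} proved it when $K/\Q$ is abelian.

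Much of equivariant Iwasawa theory has been shaped by this hypothesis. Ritter and Weiss \cite{RW} and Kakde \cite{Ka} assumed it in their proofs of the equivariant Iwasawa main conjecture (EIMC). Johnston and Nickel \cite{JN1} showed that it is not needed in passing from the EIMC to the imprimitive non-abelian Brumer--Stark conjecture. Building on work of Dasgupta and Kakde \cite{DK}, they later proved the abelian EIMC without it \cite{JN2}. These results go around the hypothesis and leave it undecided, and it is still imposed in current work (see, for instance, \cite[Theorem 1.1(i)]{SK}). Its analogue for an elliptic curve over $\Q$ has been proved for almost all $p$ by Geng and Zhai \cite{GZ}.

A proof of Schanuel's conjecture has recently been proposed in unrefereed preprints; see \cite{Fe} for an account, including the consequences for Leopoldt's conjecture. We do not use this work, but it makes the following question pressing: does Leopoldt's conjecture for all totally real fields imply the $\mu=0$ hypothesis? There is a concrete reason to hope so. Howie \cite{Ho} (see also \cite{Bu}) proved that if a finitely presented discrete group maps onto $\Z$, and the first mod $p$ homology of the kernel is not a torsion $\F_p[\Z]$-module, then a subgroup of finite index maps onto a non-abelian free group. Now $G_S$ is a finitely presented pro-$p$ group, and Leopoldt's conjecture says that the abelianisation of each of its open subgroups has rank one. Given Leopoldt's conjecture, a pro-$p$ version of Howie's theorem would therefore prove the $\mu=0$ hypothesis.

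This article determines how far that argument can be taken. Our first result is that it succeeds, with no appeal to Leopoldt's conjecture, once the relations of $G_S$ have \emph{finite support} in the cyclotomic direction (Definition \ref{def:support}). This condition concerns only a soluble quotient of $G_S$, and it is equivalent to the $\mu=0$ hypothesis. Our second result is that the argument fails without the condition. We construct groups with the cohomological dimension, Euler characteristic, tame local relations, Chebotarev property and Hasse principle of a totally real field. They satisfy the conjectures of Leopoldt and Schneider in every layer, and their Iwasawa module can be prescribed almost arbitrarily.

These results fall short of Iwasawa's conjecture. The first is a criterion, and we do not verify it for any new field. The second rules out one kind of proof, and gives no number field with positive $\mu$-invariant.

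The first proof adapts Howie's idea, which goes back to Baumslag and Pride \cite{BP}, of separating the translates of a finitely supported cocycle. Here the relators may be infinite words, the supports may be arbitrary finite subsets of $\Z_p$, and the contradiction is with a theorem of Iwasawa. The second proof is a Baire category argument. Related work includes Lackenby's largeness criteria for discrete groups \cite{La} and the structure theory of pro-$p$ groups of positive deficiency due to Hillman and Schmidt \cite{HS} and to Grunewald, Jaikin-Zapirain, Pinto and Zalesskii \cite{GJPZ}. The last of these articles obtains a finitely generated kernel from a different hypothesis, namely subexponential subgroup growth.

The plan is as follows. We collect the group theory in \S\ref{sec:prelim} and the arithmetic background in \S\ref{sec:arith}. The results are stated in \S\ref{sec:statement}. The criterion is proved in \S\ref{sec:proofA}, and the construction occupies \S\ref{sec:one} and \S\ref{sec:all}.

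\subsection*{Notation and conventions}
The prime $p$ is odd. For pro-$p$ groups, subgroups are closed, generation is topological, and homomorphisms and cocycles are continuous. We use the following notation.

\medskip
\begin{tabular}{ll}
$\Phi(H)$ & the Frattini subgroup $H^p[H,H]$ of a pro-$p$ group $H$\\
$\nc{Y}$ & the normal subgroup generated by a subset $Y$\\
$Z^1(H,V)$ & the space of $1$-cocycles of $H$ with values in $V$\\
$\zeta$ & a primitive $p$th root of unity\\
$\Q_p^c$ & an algebraic closure of $\Q_p$
\end{tabular}

\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{Oriented groups}
An \emph{oriented group} is a pro-$p$ group $G$ with a non-trivial homomorphism $\kappa:G\to 1+p\Z_p$. We put
\[
N=\ker\kappa,\qquad \Gamma=G/N\simeq\Z_p,\qquad \Lambda=\Z_p[[\Gamma]],\qquad X(G)=N^{\ab}.
\]
Conjugation makes $X(G)$ a $\Lambda$-module. By the Burnside basis theorem, $X(G)$ is finitely generated over $\Z_p$ if and only if $N/\Phi(N)$ is finite, if and only if $N$ is finitely generated. We say that $G$ has the \emph{weak Leopoldt property} if $\Hom(U\cap N,\Z_p)$ has finite rank for every open subgroup $U$ of $G$.

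\subsection{Presentations of finite support}\label{subsec:support}
Let $F$ be the free pro-$p$ group on $t,x_1,\dots,x_d$ and let $\fN=\nc{x_1,\dots,x_d}$. Then $\fN$ is generated by the elements
\[
x_{i,a}=t^a x_i t^{-a}\qquad (1\le i\le d,\ a\in\Z_p),
\]
and $\fN^{\ab}$ is a free $\Z_p[[F/\fN]]$-module on the $x_i$. For a finite set $\Omega\subset\Z_p$, let $F(\Omega)$ be the subgroup generated by the $x_{i,a}$ with $a\in\Omega$. Put $\Psi=[\Phi(\fN),\Phi(\fN)]$.

\begin{lemma}\label{lem:extend}
Let $B$ be a pro-$p$ group and let $M\ge0$. Suppose that $f(i,a)\in B$ depends only on $i$ and on $a$ modulo $p^M$. Then there is a unique homomorphism $\fN\to B$ with $x_{i,a}\mapsto f(i,a)$.
\end{lemma}

\begin{proof}
By Schreier's theorem, the subgroup $\fN\langle t^{p^M}\rangle$ is free on $t^{p^M}$ and the $x_{i,a}$ with $0\le a<p^M$. Send $t^{p^M}$ to $1$ and these $x_{i,a}$ to $f(i,a)$, and restrict to $\fN$.
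\end{proof}

A \emph{presentation} of an oriented group $G$ is a surjection $F\to G$ mapping $\fN$ onto $N$. Its kernel $R$ lies in $\fN$.

\begin{definition}\label{def:support}
The presentation has \emph{finite support} if there are a finite set $\Omega\subset\Z_p$ and a subset $R_0\subseteq F(\Omega)$ such that $R\Psi=\nc{R_0}\Psi$.
\end{definition}

\begin{lemma}\label{lem:examples}
An oriented group $G$ has a presentation of finite support in each of the following cases.
\begin{enumerate}
\item[(i)] As a pro-$p$ group, $G=\langle B,t\mid tyt^{-1}=\varphi(y)\ (y\in B_0)\rangle$, where $B$ is a finitely generated pro-$p$ group on which $\kappa$ is trivial, $B_0$ is a subgroup of $B$ and $\varphi:B_0\to B$ is a homomorphism.
\item[(ii)] $G$ is the pro-$p$ completion of a finitely presented discrete group.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), let the $x_i$ map to generators of $B$. The relations of $B$ lie in $F(\{0\})$ and the remaining relations lie in $F(\{0,1\})$.

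In case (ii), let $g_0,\dots,g_d$ be the generators of a finite presentation, numbered so that $\kappa(g_0)$ generates $\kappa(G)$. Write $\kappa(g_i)=\kappa(g_0)^{a_i}$ with $a_i\in\Z_p$. Then $t=g_0$ and the $x_i=g_it^{-a_i}$ form a basis of the free pro-$p$ group on the $g_i$. Each relator is a finite word in the $x_i$ and in $p$-adic powers of $t$, and the exponents of $t$ add up to zero. It is therefore a finite product of elements $x_{i,a}^{\pm1}$. As there are finitely many relators, they lie in a single $F(\Omega)$.
\end{proof}

\subsection{Presentations of deficiency one}
Now let $F$ be a free pro-$p$ group of rank $e+1$ and let $G=F/\nc{y_1,\dots,y_e}$. Let $V$ be a finite-dimensional representation of $G$ over a finite extension $E$ of $\Q_p$. We define
\[
\ev_V: Z^1(F,V)\longrightarrow V^e,\qquad c\longmapsto (c(y_1),\dots,c(y_e)).
\]
The $y_j$ act trivially on $V$, so $\ev_V$ factors through $H^1(F,V)$.

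\begin{lemma}\label{lem:fox}
Suppose that $\ev_V$ is surjective for every absolutely irreducible $V$ with finite image. Then $G$ has cohomological dimension at most $2$ and Euler characteristic $0$, and $H^2(G,V)\simeq\operatorname{coker}(\ev_V)$ for every $V$.
\end{lemma}

\begin{proof}
The Fox derivatives of the $y_j$ give an exact sequence
\[
\Z_p[[G]]^e\xrightarrow{\ \partial\ }\Z_p[[G]]^{e+1}\longrightarrow\Z_p[[G]]\longrightarrow\Z_p\longrightarrow0
\]
with $\Hom_G(\partial,V)=\ev_V$ (see \cite[\S5.6]{NSW}). Let $U$ be an open normal subgroup of $G$. By semisimplicity, $\ev_V$ is surjective for $V=\Q_p[G/U]$. Hence $\partial$ induces an injective map on $\Q_p[G/U]^e$, and so on $\Z_p[G/U]^e$. Passing to the limit shows that $\partial$ is injective. The sequence is thus a free resolution of $\Z_p$, and all the claims follow.
\end{proof}

\begin{lemma}\label{lem:span}
Let $V$ be an absolutely irreducible representation of $F$ over $E$. Let $W$ be a normal subgroup of $F$ that acts trivially on $V$ and satisfies $H^1(F/W,V)=0$. Then the maps
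\[
\varepsilon_w:H^1(F,V)\longrightarrow V,\qquad c\longmapsto c(w)\qquad(w\in W)
\]
form a $\Z_p$-submodule of $\Hom_E(H^1(F,V),V)$ which spans this space over $E$.
\end{lemma}

\begin{proof}
The map $w\mapsto\varepsilon_w$ is a continuous homomorphism, and $\varepsilon_{gwg^{-1}}=g\circ\varepsilon_w$ for $g\in F$. By Burnside's theorem the $E$-span of the $\varepsilon_w$ is an $\End_E(V)$-submodule. It therefore consists of all maps that vanish on the common kernel of the $\varepsilon_w$. By inflation and restriction, this kernel is $H^1(F/W,V)=0$.
\end{proof}

\section{The $\mu=0$ hypothesis and the conjectures of Leopoldt and Schneider}\label{sec:arith}

\subsection{The $\mu=0$ hypothesis}
Let $K$, $S$ and $G_S$ be as in the introduction. We orient $G_S$ by the projection $\kappa$ of the cyclotomic character to $1+p\Z_p$, so that $X(G_S)=X_S$. The group $G_S$ is finitely presented, of cohomological dimension at most $2$ and of Euler characteristic $0$ (see \cite[Chapters VIII and X]{NSW}). The arithmetic input to our criterion is the following theorem.

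\begin{theorem}[{Iwasawa \cite{Iw}; see also \cite[\S11.3]{NSW}}]\label{thm:iwasawa}
For every totally real $K$, the $\Lambda$-module $X_S$ is finitely generated and torsion.
\end{theorem}

An open subgroup of $G_S$ is the corresponding group for its fixed field, which is totally real because $p$ is odd. Hence $G_S$ has the weak Leopoldt property.

\subsection{Models}
The next definition records standard properties of the groups $G_S$ as $S$ varies.

\begin{definition}\label{def:model}
A \emph{model} is an oriented group $\cG$ with elements $\sigma_v,\tau_v$ $(v\in\N)$ such that $\tau_v\to1$ and conditions (M1)--(M4) hold. Here $q_v=\kappa(\sigma_v)$ and $D_v=\langle\sigma_v,\tau_v\rangle$, and for a finite set $\Sigma\subset\N$ we put $\cG_\Sigma=\cG/\nc{\tau_v:v\notin\Sigma}$.
\begin{enumerate}
\item[(M1)] Each $\tau_v$ has infinite order, $\kappa(\tau_v)=1$, $q_v\ne1$ and $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^{q_v}$.
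\item[(M2)] Each $\cG_\Sigma$ is finitely presented, of cohomological dimension at most $2$ and of Euler characteristic $0$.
\item[(M3)] The conjugates of the $\sigma_v$ with $v\notin\Sigma$ are dense in $\cG_\Sigma$.
\item[(M4)] The restriction map $H^2(\cG,\F_p)\to\prod_vH^2(D_v,\F_p)$ is injective.
\end{enumerate}
The model has the \emph{Leopoldt--Schneider property} if $H^2(U,\Q_p(\kappa^n))=0$ for every $\Sigma$, every open subgroup $U$ of $\cG_\Sigma$ and every integer $n\neq1$.
\end{definition}

\begin{example}
Suppose that no $p$-adic completion of $K$ contains $\zeta$, and let $\cG$ be the Galois group of the maximal pro-$p$-extension of $K$. Let $v$ run through the primes of norm congruent to $1$ modulo $p$; these are the only primes away from $p$ that can ramify. Let $\tau_v$ generate an inertia group at $v$ and let $\sigma_v$ be a corresponding Frobenius lift. This gives a model: (M3) is Chebotarev's theorem and (M4) is the Hasse principle. The case $n=0$ of the Leopoldt--Schneider property is Leopoldt's conjecture for all finite subextensions $L/K$ (see \cite[\S10.3]{NSW}). The case $n\ge2$ is a theorem of Soul\'e \cite{So}, and the case $n<0$ follows from Schneider's conjecture \cite{Sc} for the fields $L(\zeta)$.
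\end{example}

\section{Statement of the main theorems and corollaries}\label{sec:statement}

\begin{theorem}\label{thm:A}
Let $K$ be a totally real number field, let $p$ be an odd prime and let $S$ be a finite set of places containing those above $p$ and $\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] The $\mu=0$ hypothesis holds.
\item[(ii)] $G_S$ is an HNN extension of a finitely generated group, in the sense of Lemma \ref{lem:examples}(i).
\item[(iii)] $G_S$ has a presentation of finite support.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:A}
If some open subgroup of $G_S$ is the pro-$p$ completion of a finitely presented discrete group, then the $\mu=0$ hypothesis holds for $K$.
\end{corollary}

\begin{proof}
Let $U$ be such a subgroup. Lemma \ref{lem:examples}(ii) and Theorem \ref{thm:A}, applied to the fixed field of $U$, show that $U\cap N$ is finitely generated. This group is open in $N$.
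\end{proof}

In the next theorem $\Gamma=1+p\Z_p$, and $\kappa$ is its tautological character.

\begin{theorem}\label{thm:B}
Let $A$ be a $d\times d$ matrix over $\Lambda$. Suppose that $\chi(\det A)\ne0$ whenever $\chi$ is the product of a character of $\Gamma$ of finite order and a power $\kappa^n$ with $n\in\Z\setminus\{1\}$. Then there is a model $\cG$ with the Leopoldt--Schneider property such that
\[
X(\cG_\emptyset)\simeq\Lambda^d/\Lambda^dA .
\]
Moreover, $\cG_\emptyset$ has a presentation with $d+1$ generators and $d$ relations.
\end{theorem}

\begin{corollary}\label{cor:B}
There is a model with the Leopoldt--Schneider property for which $X(\cG_\emptyset)\simeq\Lambda/p\Lambda$. The group $\cG_\emptyset$ has two generators and one relation, and the abelianisation of each of its open subgroups has rank one. In particular, Howie's theorem is false for finitely presented pro-$p$ groups.
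\end{corollary}

\begin{proof}
Take $A=(p)$. An open subgroup $U$ has Euler characteristic $0$ and satisfies $H^2(U,\Q_p)=0$, so $H^1(U,\Q_p)$ has dimension one.
\end{proof}

\begin{remark}
Let $\gamma$ generate $\Gamma$ and let $s\in\Z_p\setminus\Z$. The choice $A=((\gamma-\kappa(\gamma)^s)^2)$ shows that the Leopoldt--Schneider property does not force $\Gamma$ to act semisimply on $\Q_p\otimes_{\Z_p} X(\cG_\emptyset)$ either.
\end{remark}

\begin{remark}
A model records nothing about $p$-adic places, roots of unity, discriminants or complex $L$-functions. Theorem \ref{thm:B} does not exclude an argument that combines Leopoldt's conjecture with such information.
\end{remark}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

If (i) holds then $N$ is finitely generated and $G_S=N\rtimes\Gamma$, so (ii) holds with $B=B_0=N$. Lemma \ref{lem:examples} shows that (ii) implies (iii). Since $G_S$ has the weak Leopoldt property, it remains to prove the following.

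\begin{prop}
Let $G$ be an oriented group with the weak Leopoldt property and with a presentation of finite support. Then $N$ is finitely generated.
\end{prop}

\begin{proof}
Choose $\Omega$ and $R_0$ as in Definition \ref{def:support}, with $0\in\Omega$, and suppose that $N/\Phi(N)$ is infinite.

\emph{Step 1: a finitely supported cocycle.} For $y\in R_0$ choose $a_{i,\omega}(y)\in\F_p$ with
\[
y\equiv\prod_{i}\prod_{\omega\in\Omega}x_{i,\omega}^{a_{i,\omega}(y)}\pmod{\Phi(F(\Omega))}.
\]
As $\Psi\subseteq\Phi(\fN)$, the module $N/\Phi(N)$ is the quotient of $\F_p[[\Gamma]]^d$ by the rows $\bigl(\sum_\omega a_{i,\omega}(y)t^\omega\bigr)_i$. The ring $\F_p[[\Gamma]]$ is a discrete valuation ring with finite residue field, so these rows have rank less than $d$. Their entries lie in the abstract group ring $\F_p[\Gamma]$, which is a subring of $\F_p[[\Gamma]]$ and hence a domain. The rows therefore annihilate a non-zero column with entries in $\F_p[\Gamma]$. Write its $i$th entry as $\sum_u c_i(u)t^{-u}$. The functions $c_i:\Z_p\to\F_p$ are not all zero, they vanish outside a finite set $C$, and
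\begin{equation}\label{eq:cocycle}
\sum_{i}\sum_{\omega\in\Omega}a_{i,\omega}(y)\,c_i(b+\omega)=0\qquad(y\in R_0,\ b\in\Z_p).
\end{equation}
Fix $m$ such that distinct elements of the finite set $C-\Omega=\{u-\omega\mid u\in C,\ \omega\in\Omega\}$ are incongruent modulo $p^m$. This set contains $C$.

\emph{Step 2: homomorphisms to an affine group.} Let $\cO=\Z_p[\zeta]$ and let $B=\cO\rtimes\langle\zeta\rangle$, viewed as a group of affine maps of $\cO$. For $\beta\in\cO$ define $\theta_\beta\in B$ by $\theta_\beta(z)=\beta+\zeta(z-\beta)$. This element has order $p$.

Let $M\ge m$, put $J=p^m\Z_p/p^M\Z_p$, and let $\alpha:J\to\cO$ be any function. By Lemma \ref{lem:extend} there is a homomorphism $f_\alpha:\fN\to B$ with
\[
f_\alpha(x_{i,a})=
\begin{cases}
\theta_{\alpha(j)}^{\,c_i(u)}&\text{if } a=u+j \text{ with } u\in C,\ j\in p^m\Z_p,\\
1&\text{if } a\notin C+p^m\Z_p.
\end{cases}
\]
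In the first case $u$ and $j$ are unique, by the choice of $m$.

We claim that $f_\alpha(t^byt^{-b})=1$ for all $y\in R_0$ and $b\in\Z_p$. The element $t^byt^{-b}$ lies in the group generated by the $x_{i,b+\omega}$ with $\omega\in\Omega$. If $b$ is not congruent modulo $p^m$ to an element of $C-\Omega$, then $f_\alpha$ kills all these generators. Otherwise write $b=b_0+j$ with $b_0\in C-\Omega$ and $j\in p^m\Z_p$. For $u\in C$ and $\omega\in\Omega$, the congruence $b+\omega\equiv u\pmod{p^m}$ holds if and only if $u-\omega=b_0$. Consequently
\[
f_\alpha(x_{i,b+\omega})=\theta_{\alpha(j)}^{\,c_i(b_0+\omega)}\qquad\text{for all $i$ and all }\omega\in\Omega .
\]
These values lie in a single cyclic group of order $p$, so the claim follows from \eqref{eq:cocycle}.

Moreover, $f_\alpha$ maps $\Phi(\fN)$ into the abelian group of translations, and so it kills $\Psi$. Thus $f_\alpha$ kills $R$ and defines a homomorphism $N\to B$.

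\emph{Step 3: the contradiction.} Let $\psi:N\to\langle\zeta\rangle$ be the linear part of $f_\alpha$. It is independent of $M$ and $\alpha$, and it is invariant under conjugation by $t^{p^m}$. Put $N'=\ker\psi$. Then $U=N'\langle t^{p^m}\rangle$ is an open subgroup of $G$ with $U\cap N=N'$, and each $f_\alpha$ restricts to a homomorphism $h_\alpha:N'\to\cO$.

Choose $i$ and $u$ with $c=c_i(u)\ne0$. For $j\in p^m\Z_p$, the element $x_{i,u+j}x_{i,u}^{-1}$ lies in $N'$, and
\[
h_\alpha(x_{i,u+j}x_{i,u}^{-1})=(1-\zeta^c)(\alpha(j)-\alpha(0)).
\]
Letting $\alpha$ run through the indicator functions of the non-zero elements of $J$, we obtain $p^{M-m}-1$ linearly independent elements of $\Hom(N',\cO)$. Since $M$ is arbitrary and $N'$ does not depend on it, this contradicts the weak Leopoldt property.
\end{proof}

\section{Proof of Theorem \ref{thm:B}: working with one representation}\label{sec:one}

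\subsection{A space of presentations}
Let $\cF$ be the free pro-$p$ group on $t,x_1,\dots,x_d$ and a sequence $\tau_1,\tau_2,\dots$ converging to $1$. Define $\kappa:\cF\to\Gamma$ by sending $t$ to $1+p$ and the other generators to $1$. For a finite set $\Sigma\subset\N$, let $F_\Sigma$ be the subgroup generated by $t$, the $x_i$ and the $\tau_v$ with $v\in\Sigma$. It is also the quotient of $\cF$ obtained by killing the remaining $\tau_v$. Put $\fN_\Sigma=F_\Sigma\cap\ker\kappa$ and
\[
W=\ker\bigl(\cF\longrightarrow F_\emptyset/[\fN_\emptyset,\fN_\emptyset]\bigr)\subseteq\ker\kappa .
\]
Choose $r_i^0\in\fN_\emptyset$ with class $\sum_jA_{ij}x_j$ in $\fN_\emptyset^{\ab}$, and form the compact space
\[
P=\prod_{i=1}^d r_i^0W\times\prod_{v\in\N}\cF .
\]
For a point $z=((r_i),(\sigma_v))$ of $P$ we set
\[
q_v=\kappa(\sigma_v),\qquad s_v=\sigma_v\tau_v\sigma_v^{-1}\tau_v^{-q_v},\qquad
\cG(z)=\cF/\nc{r_1,\dots,r_d,s_1,s_2,\dots}.
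\]
The character $\kappa$ descends to $\cG(z)$. The group $\cG(z)_\Sigma$ is the quotient of $F_\Sigma$ by the images of the $r_i$ and of the $s_v$ with $v\in\Sigma$. This presentation has $e+1$ generators and $e$ relations, where $e=d+|\Sigma|$. By the definition of $W$ we have
\begin{equation}\label{eq:X}
X(\cG(z)_\emptyset)\simeq\Lambda^d/\Lambda^dA\qquad\text{for every }z\in P.
\end{equation}

\subsection{Perturbing the relations}
Fix $\Sigma$ and an integer $n\ne1$. Fix also an absolutely irreducible representation $\rho$ of $F_\Sigma$ with finite image, defined over a finite extension $E$ of $\Q_p$, and put $V=\rho\otimes\kappa^n$. We use the same letter for an element of $\cF$ and for its image in $F_\Sigma$. Let $P_\rho$ be the set of $z$ for which $\rho$ factors through $\cG(z)_\Sigma$. This set is open and closed in $P$, and the map $\ev_V$ varies continuously with $z\in P_\rho$.

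\begin{prop}\label{prop:generic}
The set of $z\in P_\rho$ for which $\ev_V$ is not surjective is closed and nowhere dense in $P$.
\end{prop}

\begin{proof}
The set is closed by continuity. The points with $q_v\ne1$ for all $v\in\Sigma$ are dense in $P_\rho$. So it suffices to approximate such a point $z$ by points at which $\ev_V$ is surjective.

Let $c\in Z^1(F_\Sigma,V)$ and $v\in\Sigma$. Since $s_v$ acts trivially on $V$, the cocycle relation gives
\begin{equation}\label{eq:sv}
c(s_v)=(1-\tau_v^{q_v})c(\sigma_v)+\sigma_vc(\tau_v)-c(\tau_v^{q_v}).
\end{equation}
The element $\tau_v$ acts on $V$ with finite $p$-power order, and $q_v$ is a $p$-adic unit. Hence $V_v=(1-\tau_v)V$ equals $(1-\tau_v^{q_v})V$ and is stable under $\sigma_v$. Reducing \eqref{eq:sv}, we find
\begin{equation}\label{eq:svmod}
c(s_v)\equiv(\sigma_v-q_v)\,c(\tau_v)\pmod{V_v}.
\end{equation}
Each eigenvalue of $\sigma_v$ on $V$ is a root of unity times $q_v^n$. As $q_v$ has infinite order and $n\ne1$, the operator $\sigma_v-q_v$ is invertible.

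\emph{Case 1: $\rho$ is trivial on $\fN_\Sigma$.} Then $V$ is a character $\chi$ of $\Gamma$, and every $V_v$ is zero. A cocycle with $c(t)=0$ is given by arbitrary values $c(x_j)$ and $c(\tau_v)$. By \eqref{eq:svmod} we have $c(s_v)=(\chi(\sigma_v)-q_v)c(\tau_v)$. If all the $c(\tau_v)$ vanish, then $c$ kills $W\cap F_\Sigma$ and $c(r_i)=\sum_j\chi(A_{ij})c(x_j)$. So on cocycles with $c(t)=0$ the map $\ev_V$ is block triangular, with determinant
\[
\chi(\det A)\prod_{v\in\Sigma}(\chi(\sigma_v)-q_v)\ne0 .
\]
Thus $\ev_V$ is already surjective at $z$.

\emph{Case 2: $\rho$ is non-trivial on $\fN_\Sigma$.} Put $H=H^1(F_\Sigma,V)$. As $V$ has no invariants, we have $\dim H=e\dim V$. We regard $\ev_V$ as a map $H\to V^e$ between spaces of equal dimension.

Let $W_\rho=W\cap\ker\rho\subseteq F_\Sigma$, which acts trivially on $V$. We check that $H^1(F_\Sigma/W_\rho,V)=0$. The non-trivial normal subgroup $\rho(\fN_\Sigma)$ of the finite $p$-group $\rho(F_\Sigma)$ meets the centre non-trivially. So some $g\in\fN_\Sigma$ acts on $V$ by a scalar different from $1$. The group $\fN_\Sigma/W_\rho$ embeds in $\rho(\fN_\Sigma)\times\fN_\emptyset^{\ab}$, so $g$ is central in it. Central elements act trivially on cohomology, whence $H^i(\fN_\Sigma/W_\rho,V)=0$ for $i=0,1$. Inflation and restriction give the required vanishing, and so Lemma \ref{lem:span} applies to $W_\rho$.

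For a tuple $\varphi=((\varphi_i),(\varphi_v))$ in $\Hom_E(H,V)^e$, put
\[
\ev_V[\varphi]=\ev_V+\bigl((\varphi_i)_i,\ ((1-\tau_v^{q_v})\sigma_v\varphi_v)_v\bigr),
\]
and let $\Delta(\varphi)$ be its determinant with respect to fixed bases. We claim that the polynomial $\Delta$ is non-zero. Let $\pi:V^e\to\bigoplus_{v\in\Sigma}V/V_v$ be the projection. The maps $\ev_V[\varphi]$ are exactly the linear maps $H\to V^e$ whose composite with $\pi$ is $\pi\circ\ev_V$. Now $\pi\circ\ev_V$ is surjective by \eqref{eq:svmod}, because the values $c(\tau_v)$ can be chosen freely. Two surjections onto the same space from spaces of equal dimension differ by an isomorphism. This proves the claim.

A $\Z_p$-submodule that spans an $E$-vector space is Zariski dense in it. So by Lemma \ref{lem:span} there are $w_i,w_v\in W_\rho$ such that $\varepsilon=((\varepsilon_{w_i}),(\varepsilon_{w_v}))$ satisfies $\Delta(\varepsilon)\ne0$. The polynomial $a\mapsto\Delta(a\varepsilon)$ is then non-zero, so $\Delta(p^k\varepsilon)\ne0$ for all large $k$.

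Let $z_k$ be obtained from $z$ by replacing $r_i$ by $r_iw_i^{p^k}$, and $\sigma_v$ by $\sigma_vw_v^{p^k}$ for $v\in\Sigma$. This changes neither the $q_v$ nor the action of these elements on $V$, so $z_k\in P_\rho$. By \eqref{eq:sv}, the evaluation map at $z_k$ is $\ev_V[p^k\varepsilon]$, which is bijective for large $k$. Finally, $z_k\to z$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}: working with all representations}\label{sec:all}

\subsection{A generic point}

\begin{lemma}\label{lem:baire}
There is a point $z\in P$ with the following properties.
\begin{enumerate}
\item[(a)] The map $\ev_{\rho\otimes\kappa^n}$ is surjective for every $\Sigma$, every $n\ne1$ and every absolutely irreducible representation $\rho$ of $\cG(z)_\Sigma$ with finite image.
\item[(b)] We have $q_v\ne1$ for every $v$.
\item[(c)] Every non-empty open subset of $\cF$ contains $\sigma_v$ for infinitely many $v$.
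\item[(d)] For every $v$, the elements $r_1,\dots,r_d,\tau_v$ are linearly independent in $\cF/\Phi(\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Baire's theorem it suffices to show that each property is a countable conjunction of open dense conditions.

Each $F_\Sigma$ has countably many finite quotients, and hence countably many irreducible representations over $\Q_p^c$ with finite image. So (a) is dealt with by Proposition \ref{prop:generic}. Each condition in (b) is open and dense. For (c), fix a basic open subset of $\cF$ and an integer $v_0$. The condition that some $\sigma_v$ with $v>v_0$ lies in that subset is open and dense in the product topology.

For fixed $v$, condition (d) is open because it can be detected in a finite quotient. For density, take distinct large indices $v_1,\dots,v_d$ different from $v$, and replace $r_i$ by $r_i\tau_{v_i}^{a_i}$ with $a_i\in\{0,1\}$. This is a small change within $r_i^0W$. Consider the matrix whose $(i,j)$ entry is the coefficient of $\tau_{v_j}$ in the new $r_i$. Its determinant has degree one in each $a_i$ and contains the monomial $a_1\cdots a_d$ with coefficient $1$. It is therefore non-zero for some choice of the $a_i$, and then (d) holds for $v$.
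\end{proof}

\subsection{Verification of the axioms}
Fix $z$ as in Lemma \ref{lem:baire} and put $\cG=\cG(z)$. Property (a) with $n=0$ and Lemma \ref{lem:fox} give (M2). For an open subgroup $U$ of $\cG_\Sigma$, Shapiro's lemma gives
\[
H^2(U,\Q_p(\kappa^n))\simeq H^2(\cG_\Sigma,\Q_p[\cG_\Sigma/U]\otimes\kappa^n).
\]
After extension of scalars, the coefficient module on the right is a direct sum of representations $\rho\otimes\kappa^n$. So this group vanishes for $n\ne1$ by (a) and Lemma \ref{lem:fox}, which is the Leopoldt--Schneider property.

Since $q_v\equiv1\pmod p$, each $s_v$ lies in $\Phi(\cF)$. Hence $\tau_v$ is non-trivial in $\cG$ by (d). The groups $\cG_\Sigma$ are torsion-free by (M2), and so is their inverse limit $\cG$. Together with (b), this gives (M1). Property (c) gives (M3).

To prove (M4), let $\widetilde{\cG}$ be a central extension of $\cG$ by $\F_p$ that splits over every $D_v$. As $\cF$ is free, the projection $\cF\to\cG$ lifts to a homomorphism $\lambda:\cF\to\widetilde{\cG}$. The value of the word $\sigma\tau\sigma^{-1}\tau^{-q_v}$ is unchanged when $\sigma$ and $\tau$ are multiplied by central elements of order $p$. The splitting over $D_v$ therefore shows that $\lambda(s_v)=1$. The elements $\lambda(r_i)$ lie in $\F_p$, and by (d) there is a character $\cF\to\F_p$ taking the same values on the $r_i$. This character kills the $s_v$. Dividing $\lambda$ by it, we obtain a lift that kills all the relators, that is, a splitting of $\widetilde{\cG}\to\cG$.

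Thus $\cG$ is a model with the Leopoldt--Schneider property. Its Iwasawa module is given by \eqref{eq:X}, and Theorem \ref{thm:B} is proved. \qed

\end{document}
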